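# The spectrum of Lorentzian Dirac operators: null geodesics, bi-invariant metrics and all oscillator lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kath and Kraus proved that the cubic Dirac operator has spectrum $\mathbb C$ on quotients of the four-dimensional oscillator group by basic lattices, and they computed its eigenvalues. We prove that the Dirac operator of every closed Lorentzian spin manifold has spectrum $\mathbb C$, unless all null geodesics are periodic with uniformly bounded length. The underlying resolvent bound is sharp, and exceptions occur in every dimension. For quotients of Lie groups with a bi-invariant metric of any indefinite signature, exceptions occur for exactly three Lie algebras. Finally, we compute the point spectrum for all lattices and spin structures in all non-abelian solvable groups with a bi-invariant Lorentzian metric, and we decide when that of the cubic operator is discrete.

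## 1. Introduction

### 1.1 Setting

Let $(M^n,g)$ be a manifold with an indefinite metric. Let $S\to M$ be a complex vector bundle with a Clifford multiplication, $X\cdot X\cdot=-g(X,X)$, and a connection $\nabla$ for which this multiplication is parallel. An operator of *Dirac type* is
$$D=\sum_a e^a\cdot\nabla_{e_a}+B,$$
where $(e_a),(e^a)$ are dual frames and $B$ is a smooth endomorphism of $S$.

A positive definite Hermitian metric on $S$ defines $L^2(S)$. We also write $D$ for the closure from $C_c^\infty(S)$. If $M$ is closed, the spectrum does not depend on the Hermitian metric. Put
$$\mu(z)=\inf\{\|(D-z)\psi\|:\ \psi\in C_c^\infty(S),\ \|\psi\|=1\}.$$
If $\mu(z)=0$, then $z\in\operatorname{spec}D$. On the resolvent set, $\mu(z)=\|(D-z)^{-1}\|^{-1}$.

Now let $g$ be Lorentzian, with a vector field $\tau$ such that $g(\tau,\tau)=-1$. We call $D$ a *Lorentzian Dirac operator* if $S$ has a parallel Hermitian form $\langle\cdot,\cdot\rangle$ for which:

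- Clifford multiplication by vectors is symmetric and $B$ is skew;
- $\langle\tau\cdot u,v\rangle$ is the positive definite metric defining $L^2(S)$.

This covers the spin Dirac operator [Ba], its twists by Hermitian connections, and the Dirac operators of connections with skew torsion.

Finally, let $G$ be a simply connected Lie group with a bi-invariant indefinite metric $g$, and let $\Gamma\subset G$ be discrete. Spin structures on $\Gamma\backslash G$ correspond to homomorphisms $\chi:\Gamma\to\{\pm1\}$. We write $D^t$ for the Dirac operator of the connection $\nabla^t_XY=t[X,Y]$, $t\in\mathbb R$. Thus $D^{1/2}$ is the Levi-Civita Dirac operator and $D^{1/3}$ is Kostant's cubic Dirac operator [Ko].

### 1.2 Previous results

Baum [Ba] developed the Krein space theory of these operators and the resulting symmetries of the spectrum. Reincke [Re] proved $\operatorname{spec}D=\mathbb C$ for $\mathbb R^{p,q}$, for the standard torus $T^{p,q}$ with trivial spin structure, and for products of such a torus $T^{1,1}$ with a closed even-dimensional Riemannian spin manifold.

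Fischer and Kath [FK] decomposed the space of scalar functions $L^2(\Gamma\backslash\mathrm{Osc}_1)$ for all lattices in the four-dimensional oscillator group. Building on this, Kath and Kraus [KK] treated spinors for the *basic* lattices of $\mathrm{Osc}_1$. They proved that $D^t$ has spectrum $\mathbb C$ and no residual spectrum, and they computed its point spectrum. They also gave non-basic examples where the eigenvalues of $D^{1/3}$ accumulate.

More recent work concerns non-compact spaces: the square of the Dirac operator on perturbations of Minkowski space [DVW], and spectral triples for the cubic operator on $\mathrm{SU}(1,1)$ [dG]. To my knowledge, the full spectrum on closed manifolds was known only for explicit families such as those above.

### 1.3 New results

**Theorem A.** *Let $D$ be of Dirac type on a closed manifold of any signature. Then either $\operatorname{spec}D=\mathbb C$, or $\operatorname{spec}D$ is a discrete set of eigenvalues of finite algebraic multiplicity.*

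In the Lorentzian case, define the length of an affinely parametrised null geodesic $x:I\to M$ as $\int_I|g(\tau,\dot x)|\,ds$. Let $\ell\in(0,\infty]$ be the supremum of the lengths of compact null geodesic segments for which $\dot x:I\to TM$ is injective.

**Theorem B.** *Every Lorentzian Dirac operator, on a compact or non-compact manifold, satisfies*
$$\mu(z)\le\pi/\ell\qquad\text{for all }z\in\mathbb C.$$
*If $M$ is closed, the following hold.*

1. *We have $\operatorname{spec}D=\mathbb C$, unless all null geodesics are periodic with uniformly bounded prime length.*
2. *If $n\ge3$ and some inextendible null geodesic has no conjugate points, then $\operatorname{spec}D=\mathbb C$. This applies whenever $M$ has constant curvature or a parallel null line field.*

*In every dimension $n\ge2$ there is a closed Lorentzian spin manifold whose Dirac operator has discrete spectrum and satisfies $\mu(0)=\pi/\ell$.*

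**Theorem C.** *Let $G$ be simply connected, with a bi-invariant metric of any indefinite signature.*

1. *If $\mathfrak g$ is not isomorphic to $\mathbb R^2$, $\mathbb R\oplus\mathfrak{su}(2)$ or $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, then $\operatorname{spec}D^t=\mathbb C$ for every discrete $\Gamma$, every $\chi$ and every $t$.*
2. *For each of these three algebras there are a metric, a cocompact $\Gamma$ and a $\chi$ for which $D^{1/3}$ has discrete spectrum.*
3. *If $\Gamma$ is cocompact, then $D^{1/3}$ has no residual spectrum.*

**Theorem D.** *Let $G$ be simply connected, solvable and non-abelian, with a bi-invariant Lorentzian metric. For every lattice $\Gamma$, every $\chi$ and every $t$, the operator $D^t$ has spectrum $\mathbb C$ and no residual spectrum. Its point spectrum is*
$$\{z\in\mathbb C: z^2\in\mathcal E_t\},$$
*where $\mathcal E_t\subset\mathbb R$ is given explicitly by (11) and (12) below.*

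*The group $\Gamma_0=\Gamma\cap Z(G)$ is a lattice in a Lorentzian vector space $\mathfrak a$. The eigenvalues of $D^{1/3}$ have no accumulation point if and only if $g|_{\Gamma_0}$ is a real multiple of a rational form. If it is not, and $\dim\mathfrak a\ge3$, they are dense in $\mathbb R\cup i\mathbb R$.*

By [Ze, BG], Theorem D covers every compact Lorentzian manifold that is homogeneous under a connected solvable group, apart from flat tori. The main theorem of [KK] is the case $G=\mathrm{Osc}_1$ with $\Gamma$ basic.

The bound on the lengths in Theorem B(1) matters already in that case, since there are compact quotients of $\mathrm{Osc}_1$ on which every null geodesic is periodic [BOV].

Theorems B and C(1) come from one inequality along null geodesics. We prove it with Gaussian beams, a classical construction [Ral, Sb]. The role of periodic geodesics is analogous to that in Helton's theorem for elliptic operators [He]. Theorem D uses theta functions, as do [FK, KK], but the holomorphic Lefschetz formula replaces the classification of lattices.

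## 2. Proof of Theorem A

Fix a Riemannian metric on $M$. For a covector $\eta\ne0$, let $\hat\eta$ be the Riemannian dual of $\eta/|\eta|^2$, so that $\eta(\hat\eta)=1$. Let $Q$ be a pseudodifferential operator of order $-1$ with principal symbol $\frac i2\hat\eta\,\cdot$.

The principal symbol of $D$ is $i\eta^\sharp\cdot$, where $\eta^\sharp$ is the $g$-dual of $\eta$. By the Clifford relation, $DQ+QD$ has principal symbol $1$. Hence
$$(D-z)Q+Q(D-z)=1+K$$
with $K$ compact. Since $Q$ maps $L^2$ into $H^1\subset\operatorname{dom}D$, this identity extends to $\operatorname{dom}D$.

Suppose that $R=(D-z)^{-1}$ exists and is bounded. Multiplying by $R$ on both sides gives
$$R^2=QR+RQ-RKR,$$
so $R^2$ is compact. By Riesz theory, the non-zero spectrum of $R$ consists of eigenvalues of finite algebraic multiplicity, which can accumulate only at $0$. The spectral mapping theorem for the resolvent gives the claim. ∎

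## 3. An inequality along null geodesics

Let $\xi\ne0$ be null, and choose $\xi^*$ with $g(\xi,\xi^*)=-\frac12$. Then $u=\xi\cdot\xi^*\cdot u+\xi^*\cdot\xi\cdot u$ for all $u\in S$. Therefore
$$\ker(\xi\cdot)=\xi\cdot S,\qquad \operatorname{dist}(u,\xi\cdot S)\le\|\xi^*\cdot\|\,|\xi\cdot u|.\tag{1}$$
In particular, $\xi\cdot S$ has half the rank of $S$.

**Proposition 1.** *Let $D$ be of Dirac type, in any indefinite signature. Let $x:I\to M$ be a compact null geodesic segment such that $\xi=\dot x:I\to TM$ is injective. For sections $a$ of $S$ along $x$, put*
$$\mathcal Ta=\nabla_sa-\tfrac12B(\xi\cdot a).$$
*Then for all $z\in\mathbb C$ and all smooth $a$ supported in the interior of $I$,*
$$\mu(z)^2\int_I|\xi\cdot a|^2\,ds\le4\int_I\operatorname{dist}(\mathcal Ta,\xi\cdot S)^2\,ds.\tag{2}$$

*Proof.* Choose a local diffeomorphism $\iota:U=I\times\mathbb B\to M$ with $\iota(s,0)=x(s)$, where $\mathbb B\subset\mathbb R^{n-1}$ is a small ball with coordinates $y$. Pull all structures back to $U$, and extend $g$ complex bilinearly. Write $\Box=\operatorname{div}\operatorname{grad}$. Compact supports below lie in the interior of $U$.

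**Step 1: the phase.** We construct a smooth $\phi:U\to\mathbb C$ with
$$\phi(s,0)=0,\quad \operatorname{grad}\phi(s,0)=\xi(s),\quad \operatorname{Im}\phi\ge C^{-1}|y|^2,\quad g(d\phi,d\phi)=O(|y|^3).\tag{3}$$

Write covectors as $\eta_0\,ds+\eta\cdot dy$, and let $p$ be half their $g$-square. The covector dual to $\xi(s)$ traces an integral curve of the Hamilton field of $p$. On this curve, $\eta_0=g(\xi,\xi)=0$ and $\eta=\eta(s)$, and
$$p_{\eta_0}=1,\qquad p_\eta=0,\qquad p_y=-\eta'(s).$$
By the implicit function theorem, $p$ is near the curve a smooth multiple of $\eta_0+H(s,y,\eta)$. Here $H$ is holomorphic in $\eta$ and real for real $\eta$. On the curve, $H=0$, $H_\eta=0$ and $H_y=-\eta'$.

Solve the linear matrix system
$$Y'=H_{\eta y}Y+H_{\eta\eta}P,\qquad P'=-H_{yy}Y-H_{y\eta}P$$
along the curve, with initial values $Y=1$, $P=i$. The identities $Y^TP-P^TY=0$ and $Y^*P-P^*Y=2i$ are conserved. So $Y$ is invertible, and $\mathsf M=PY^{-1}$ is symmetric with $\operatorname{Im}\mathsf M=(YY^*)^{-1}>0$. It satisfies
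$$\mathsf M'+H_{yy}+H_{y\eta}\mathsf M+\mathsf MH_{\eta y}+\mathsf MH_{\eta\eta}\mathsf M=0.$$
Put $\phi=\eta(s)\cdot y+\frac12y^T\mathsf M(s)y$. Taylor expansion gives $\phi_s+H(s,y,\phi_y)=O(|y|^3)$, and (3) follows.

**Step 2: the scalar beam.** Let $\alpha(s)\neq0$ solve $2\alpha'+(\Box\phi)(s,0)\,\alpha=0$. For $h>0$ put
$$u_h=h^{-(n-1)/4}\,\alpha\, e^{i\phi/h}.$$
Substitute $y=h^{1/2}y'$. As $h\to0$, we get $\||y|^ku_h\|=O(h^{k/2})$ on compact sets, and
$$\int_U|u_h|^2F\longrightarrow\int_I\varrho(s)F(s,0)\,ds\qquad(F\in C_c(U))$$
for a smooth function $\varrho>0$.

We claim that $\varrho$ is constant. By (3) and the equation for $\alpha$,
$$h\Box u_h=u_h\,O(|y|^3/h+|y|+h),$$
which tends to $0$ in $L^2_{\rm loc}$. For real $F\in C_c^\infty(U)$, integration by parts gives
$$\operatorname{Im}\int F\,\bar u_h\,h\Box u_h=-\operatorname{Im}\int\bar u_h\,g(dF,h\,du_h).$$
In the limit, $\int\varrho\,\partial_sF(s,0)\,ds=0$. This proves the claim. We scale $\alpha$ so that $\varrho=1$.

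**Step 3: passing to $M$.** Let $\iota_*$ denote summation over the fibres of $\iota$. It commutes with $D$. It is $L^2$-bounded on sections supported in a fixed compact set. We claim that for $b\in C_c^\infty(U,S)$,
$$\|\iota_*(u_hb)\|^2\longrightarrow\int_I|b(s,0)|^2\,ds.\tag{4}$$

The left side is an integral over the manifold $\{(v,v')\in U^2:\iota(v)=\iota(v')\}$, in which the diagonal is open and closed. By Step 2, the diagonal contributes the stated limit.

The rest is an oscillatory integral with compactly supported amplitude and phase $\phi(v)-\overline{\phi(v')}$. The imaginary part of the phase is non-negative. It vanishes only at points $v=(s,0)$, $v'=(s',0)$ with $s\ne s'$. There the gradient of the phase is $\xi(s)-\xi(s')$, which is non-zero by hypothesis. By non-stationary phase [Hö, Theorem 7.7.1], this part is $O(h^k)$ for every $k$. This proves (4).

**Step 4: the spinor beam.** Extend $a$ to an element of $C_c^\infty(U,S)$, and put $X=\operatorname{grad}\phi$. For a section $b\in C_c^\infty(U,S)$ to be chosen, let
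$$\psi_h=u_h\,(X\cdot a-ihb).$$
Then
$$(D-z)\psi_h=u_h\Big[-\frac ih\,g(X,X)\,a+\alpha^{-1}(D-z)(X\cdot\alpha a)+X\cdot b+O(h)\Big].$$
By (3), the first term contributes $O(h^{1/2})$ in $L^2$.

Since $\nabla X$ is symmetric, every section $u$ satisfies
$$(D-B)(X\cdot u)=-X\cdot(D-B)u-2\nabla_Xu-(\Box\phi)u.$$
Together with the equation for $\alpha$, this gives on $y=0$
$$\alpha^{-1}(D-z)(X\cdot\alpha a)\equiv-2\,\mathcal Ta\pmod{\xi\cdot S}.$$
Since $\xi\cdot$ has constant rank, we can choose $b$ so that, on $y=0$, the two middle terms in the bracket add up to the component of $-2\mathcal Ta$ orthogonal to $\xi\cdot S$. By (4),
$$\|\iota_*\psi_h\|^2\to\int_I|\xi\cdot a|^2ds,\qquad \|(D-z)\iota_*\psi_h\|^2\to4\int_I\operatorname{dist}(\mathcal Ta,\xi\cdot S)^2ds.$$
This proves (2). ∎

## 4. Proof of Theorem B

### The bound

Take a segment as in Proposition 1, oriented so that $w=-g(\tau,\xi)>0$. Write $\xi=w(\tau+v)$ with $v$ a unit vector orthogonal to $\tau$. Clifford multiplication by $\tau$ and by $v$ is unitary. Taking $\xi^*=(\tau-v)/(4w)$ in (1) gives
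$$\operatorname{dist}(u,\xi\cdot S)\le|\xi\cdot u|/(2w).\tag{5}$$

Let $e$ solve $\mathcal Te=0$, with $\xi\cdot e\ne0$ at one point. Since $B$ is skew,
$$\frac d{ds}\langle\xi\cdot e,e\rangle=2\operatorname{Re}\langle\nabla_se,\xi\cdot e\rangle=\operatorname{Re}\langle B(\xi\cdot e),\xi\cdot e\rangle=0.$$
Also $\xi\tau\xi=2w\xi$ in the Clifford algebra, so $|\xi\cdot e|^2=2w\langle\xi\cdot e,e\rangle$. After scaling $e$ by a constant, $|\xi\cdot e|^2=w$ along the whole segment.

Apply (2) and (5) to $a=fe$, with $f$ real and compactly supported. In terms of the length parameter $dl=w\,ds$, we get
$$\mu(z)^2\int f^2\,dl\le\int\Big(\frac{df}{dl}\Big)^2dl.$$
On an interval of length $L$, the infimum of this Rayleigh quotient is $\pi^2/L^2$. Hence $\mu(z)\le\pi/\ell$.

### Statement 1

Let $M$ be closed. Then $|dw/ds|\le Cw^2$, that is, $|d\log w/dl|\le C$. So the velocity of a null geodesic of finite length stays in a compact subset of $TM\setminus0$. If such a geodesic were inextendible, it would be complete and have infinite length. Hence every inextendible null geodesic has infinite length.

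If $\operatorname{spec}D\ne\mathbb C$, then $\ell<\infty$. So no inextendible null geodesic has injective velocity. Each one is therefore periodic, with prime length at most $\ell$.

### Statement 2

Suppose $\operatorname{spec}D\neq\mathbb C$. Null geodesics parametrised by length define a flow without fixed points on the compact manifold
$$\Sigma=\{\xi\text{ null}:g(\tau,\xi)=-1\}.$$
All its orbits have period at most $\ell$.

Fix $\xi_0\in\Sigma$ over a point $x_0$, and a hypersurface through $x_0$ transverse to $\xi_0$. The part of $\Sigma$ over this hypersurface is, near $\xi_0$, a local section of the flow. Let $\mathcal P$ be its Poincaré map. Since the periods are bounded, there is a $k$ such that every point near $\xi_0$ has $\mathcal P$-period at most $k$. So $\mathcal P^{k!}$ is the identity near $\xi_0$.

Thus all null geodesics leaving $x_0$ in directions near $\xi_0$ return to $x_0$, at a parameter depending smoothly on the direction. For $n\ge3$ this gives a non-trivial geodesic variation with fixed endpoints. Hence every inextendible null geodesic has conjugate points.

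Now suppose that the curvature satisfies $R(\cdot,\xi)\xi\in\mathbb R\xi$ along a null geodesic. A Jacobi field $J$ is then affine modulo $\mathbb R\xi$. If it vanishes twice, it is tangent to the geodesic, so $J''=0$ and $J=0$. The curvature condition holds for all null geodesics in constant curvature. It also holds for geodesics tangent to a parallel null line field.

### Sharpness

Let $M=(\mathbb R/2\pi\mathbb Z)\times S^{n-1}$ with $g=-dx_0^2+g_{\rm round}$ and $\tau=\partial_0$. Then $\ell=2\pi$. For a product spin structure,
$$i\tau\cdot D=-i\partial_0+\mathcal D,$$
where $\mathcal D$ is a sum of one or two copies of $\pm$ the Dirac operator of the sphere. Its eigenvalues are $\pm(\frac{n-1}2+k)$, $k\ge0$ [Gi]. For $n=2$ we use the bounding spin structure on $S^1$.

Choose the spin structure on the time circle for which $-i\partial_0$ has spectrum $\frac n2+\mathbb Z$. Then $i\tau\cdot D$ is self-adjoint with spectrum $\frac12+\mathbb Z$. Since $\tau\cdot$ is unitary, $D$ is invertible and $\mu(0)=\frac12=\pi/\ell$. By Theorem A its spectrum is discrete. ∎

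**Remarks.** For the other spin structure on the time circle, $\ker D$ is infinite-dimensional, so $\operatorname{spec}D=\mathbb C$ by Theorem A. Thus the metric alone cannot decide the exceptional case.

The hypothesis that $B$ is skew cannot be dropped. On a flat torus $S^1\times T^2$ we have $\ell=\infty$. Yet $D+\tau\cdot$ is invertible, because $i\tau\cdot(D+\tau\cdot)$ is a self-adjoint operator plus $i$.

## 5. Proof of Theorem C

Let $\Delta$ be the spinor module of $\mathfrak g$, with a fixed Hermitian norm. Spinors are maps $\psi:G\to\Delta$ with $\psi(\gamma x)=\chi(\gamma)\psi(x)$ for $\gamma\in\Gamma$. Their $L^2$-space is $L^2_\chi\otimes\Delta$, where $L^2_\chi$ is the corresponding space of scalar functions.

Write $\partial_X$ for differentiation along the left-invariant field $X$, and let $\Omega=\sum\partial_{e_a}\partial_{e^a}$ be the Casimir operator. In the Clifford algebra put
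$$\sigma(X)=\tfrac14\sum_ae^a\cdot[X,e_a],\qquad\Phi=\sum_{a<b<c}g([e_a,e_b],e_c)\,e^ae^be^c.$$
Here $\sigma(X)$ is the spin lift of $\operatorname{ad}X$. We use the standard identities (see [Ko] and [KK, §2.5])
$$\nabla^t_X=\partial_X+t\sigma(X),\qquad D^t=\sum_a e^a\cdot\partial_{e_a}+\tfrac{3t}2\Phi,$$
$$\Phi X+X\Phi=-4\sigma(X),\qquad \Phi^2=\tfrac23\mathrm{Scal}.$$
They give
$$(D^t)^2=-\Omega+(2-6t)\sum_a\sigma(e^a)\,\partial_{e_a}+\tfrac32t^2\,\mathrm{Scal}.\tag{6}$$

A Lie algebra is of *compact type* if it is the direct sum of an abelian and a compact semisimple Lie algebra.

**Lemma 2.** *If $\mathfrak g$ is not of compact type, it contains a null vector $\xi_0\neq0$ with $\operatorname{ad}\xi_0$ nilpotent.*

*Proof.* Suppose there is no such vector. Let $\mathfrak r$ be the radical. The ideal $\mathfrak n=[\mathfrak g,\mathfrak r]$ consists of ad-nilpotent elements, so $g$ is definite on it.

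For $X\in\mathfrak n$, the map $\operatorname{ad}X$ is skew and nilpotent on $\mathfrak n$, hence zero there. It also vanishes on the complementary ideal $\mathfrak n^\perp$. So $\mathfrak n$ is central, and therefore orthogonal to $[\mathfrak g,\mathfrak g]\supset\mathfrak n$. Thus $\mathfrak n=0$ and $\mathfrak g$ is reductive.

A non-compact simple ideal would contain an $\mathfrak{sl}_2$-triple $(e,h,f)$. Then $\operatorname{ad}e$ is nilpotent and $2g(e,e)=g([h,e],e)=0$, a contradiction. ∎

### Statement 1

Assume $\mu(z)>0$ for some $z$. We show that $\mathfrak g$ is one of the three listed algebras. If $\dim\mathfrak g=2$, the 3-form $g([\cdot,\cdot],\cdot)$ vanishes and $\mathfrak g=\mathbb R^2$. So let $\dim\mathfrak g\ge3$.

Let $\mathcal N$ be the set of null vectors of norm one for some Euclidean norm. For $\xi\in\mathcal N$, let $\epsilon(\xi)$ be the largest absolute value of the real part of an eigenvalue of $(3t-1)\sigma(\xi)$. The function $\epsilon$ is continuous. It vanishes when $\operatorname{ad}\xi$ has purely imaginary spectrum, because the eigenvalues of $\sigma(\xi)$ are half-sums of eigenvalues of $\operatorname{ad}\xi$.

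Consider the geodesic $s\mapsto\Gamma\exp(s\xi)$. With $\nabla=\nabla^{1/2}$ and $B=\frac32(t-\frac12)\Phi$, we have
$$\mathcal Ta\equiv a'+(3t-1)\sigma(\xi)a\pmod{\xi\cdot\Delta}.$$
The operator $\sigma(\xi)$ commutes with $\xi\cdot$. Choose $e\notin\xi\cdot\Delta$ representing an eigenvector of $(3t-1)\sigma(\xi)$ on $\Delta/\xi\cdot\Delta$, with eigenvalue $\beta_1+i\beta_2$. For $a=f(s)\exp(-i\beta_2s)\,e$ with $f$ real,
$$\mathcal Ta\equiv(f'+\beta_1f)\exp(-i\beta_2s)\,e.$$

If $\exp(s\xi)\notin\Gamma$ for $0<s\le L$, then Proposition 1 applies on $[0,L]$. Using (1) and $\int ff'=0$, we obtain
$$\mu(z)^2\le C\big(\pi^2/L^2+\epsilon(\xi)^2\big),$$
with $C$ independent of $\xi\in\mathcal N$ and of $L$. Hence there are $\epsilon_0,L>0$ such that
$$\xi\in\mathcal N,\ \epsilon(\xi)<\epsilon_0\quad\Longrightarrow\quad\exp(s\xi)\in\Gamma\ \text{ for some }s\in(0,L].\tag{7}$$

*The algebra $\mathfrak g$ is of compact type.* Suppose not, and take $\xi_0\in\mathcal N$ as in Lemma 2. For $\xi\in\mathcal N$ near $\xi_0$, (7) applies, and all eigenvalues of $\operatorname{ad}\xi$ have modulus less than $2\pi/L$. The elements $\gamma=\exp(s\xi)$ given by (7) lie in a finite subset of $\Gamma$, and $\operatorname{Ad}(\gamma)\xi=\xi$.

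A proper linear subspace meets $\mathcal N$ in a nowhere dense set. Indeed, if an open piece of the null cone lay in a hyperplane, its tangent space $\xi^\perp$ would be constant. This is impossible in dimension at least 3.

Discard the fixed spaces of the finitely many maps $\operatorname{Ad}(\gamma)\ne1$. We are left with a non-empty open set of $\xi\in\mathcal N$ such that $e^{s\operatorname{ad}\xi}=1$ for some $s\in(0,L]$. For these $\xi$, the map $\operatorname{ad}\xi$ is semisimple with eigenvalues in $\frac{2\pi i}s\mathbb Z$, hence zero. These $\xi$ span $\mathfrak g$, so $\mathfrak g$ is abelian. This is a contradiction.

*The algebra $\mathfrak g$ has rank two.* Now $\epsilon=0$, so (7) applies to all of $\mathcal N$. Let $\mathfrak t$ be a maximal abelian subalgebra. Every element of $\mathfrak g$ is conjugate into $\mathfrak t$, so $g|_{\mathfrak t}$ takes both signs.

The homomorphism $\exp:\mathfrak t\to G$ has discrete kernel, and $\Gamma$ is countable. By (7), $\mathfrak t$ contains only countably many null lines. This forces $\dim\mathfrak t=2$.

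Non-zero invariant symmetric forms on a compact simple algebra are definite, so $\mathfrak g$ is not simple. Only the three listed algebras remain.

### Statement 2

Let $G=G_1\times G_2$ with metric $-g_1\oplus g_2$, where each $(G_j,g_j)$ is $\mathbb R$ or the unit sphere $\mathrm{SU}(2)$. Let $\Gamma=\Gamma_1\times\Gamma_2$, with $\Gamma_j=\pi\mathbb Z$ or $\{\pm1\}$ respectively.

The operator $-\Omega_j+\mathrm{Scal}_j/6$ equals $k^2$ on the functions $e^{\pm ikx}$ in the first case, and on spherical harmonics of degree $k-1$ in the second. In both cases, $\chi|_{\Gamma_j}$ prescribes the parity of the integer $k\ge0$. Choose $\chi$ so that $k_1$ is odd and $k_2$ is even.

The space of spinors is then an orthogonal sum of finite-dimensional invariant subspaces indexed by $(k_1,k_2)$. On each of them $\|D^{1/3}\|\le C(k_1+k_2)$, and $(D^{1/3})^2=k_2^2-k_1^2$ by (6). Since $|k_2^2-k_1^2|\ge k_1+k_2$, the inverses are uniformly bounded. So $0\notin\operatorname{spec}D^{1/3}$, and Theorem A applies.

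### Statement 3

For cocompact $\Gamma$, the space $L^2_\chi$ is a Hilbert sum of irreducible representations $\mathcal H$ of $G$. The projections onto the spaces $\mathcal H\otimes\Delta$ preserve smooth spinors and commute with $D=D^{1/3}$. By (6), $D^2$ is a scalar $\lambda$ on the smooth spinors of each summand.

Let $z$ not be an eigenvalue. On a summand with $\lambda\neq z^2$, the identity $(D-z)(D+z)=\lambda-z^2$ shows that $D-z$ has dense range. On a summand with $\lambda=z^2$, it shows that $D=-z$. Then $D-z$ is an injective scalar there, hence surjective. So $D-z$ has dense range. ∎

## 6. Proof of Theorem D

The equality $\operatorname{spec}D^t=\mathbb C$ follows from Theorem C(1).

### 6.1 The groups and their lattices

By Medina's classification [Me], $\mathfrak g=\mathbb RZ\oplus E\oplus\mathbb RT$. Here $E$ is Euclidean, $Z$ and $T$ are null and orthogonal to $E$, and $g(Z,T)=1$. The element $Z$ is central, and
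$$[T,v]=Av,\qquad[v,v']=g(Av,v')Z\qquad(v,v'\in E)$$
for a skew map $A\ne0$.

Put $V=\operatorname{im}A$ and $W=\ker A$. Choose an orthonormal basis $X_1,Y_1,\dots,X_d,Y_d$ of $V$ with $AX_j=\lambda_jY_j$, $AY_j=-\lambda_jX_j$ and $\lambda_j>0$. The oscillator groups are the case $W=0$.

The subalgebra $\mathfrak a=\mathbb RZ\oplus W\oplus\mathbb RT$ is abelian and Lorentzian. We identify it with the subgroup $\exp\mathfrak a$. Let $\vartheta:G\to\mathbb R$ be the homomorphism given by the $T$-coordinate. Its kernel $N$ is the nilradical.

Each element of $G$ is uniquely $\exp(v)a$ with $v\in V$ and $a\in\mathfrak a$. It acts on $G/\mathfrak a=V$ by $v'\mapsto v+e^{\vartheta(a)A}v'$. The kernel of this action is the centre
$$Z(G)=\{a\in\mathfrak a:e^{\vartheta(a)A}=1\}.$$

We use the following standard facts [Rag, Chapter II and Corollary 3.5]. The group $\Gamma_N=\Gamma\cap N$ is a lattice in $N$, and $\vartheta(\Gamma)=\vartheta_0\mathbb Z$ with $\vartheta_0>0$. Moreover, $\Gamma_N$ meets $[N,N]=\mathbb RZ$ and $Z(N)=\mathbb RZ\oplus W$ in lattices. So it projects to lattices $\Lambda\subset E$ and $\Lambda_V\subset V$.

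Write $\Gamma\cap\mathbb RZ=\mathbb Z\zeta Z$, and fix $\delta\in\Gamma$ with $\vartheta(\delta)=\vartheta_0$.

**Lemma 3.** *The group $\Gamma_0=\Gamma\cap Z(G)$ is a lattice in $\mathfrak a$. The quotient $\Gamma/\Gamma_0\Gamma_N$ is cyclic of finite order $q$, generated by $\delta$. It acts effectively on the torus $\mathbb T=V/\Lambda_V$.*

*Proof.* The orthogonal map $e^{\vartheta_0A}$ preserves $\Lambda_V$, so it has finite order $k$. Then $\delta^k=\exp(v)a$ with $v\in V$ and $a$ central.

Taking commutators in $\Gamma$ gives $g(Av,\Lambda_V)\subset\zeta\mathbb Z$ and $g(A\Lambda_V,\Lambda_V)\subset\zeta\mathbb Z$. The form $g(A\cdot,\cdot)$ is non-degenerate on $V$, so $v\in\mathbb Q\Lambda_V$. Hence a positive power of $\delta$ lies in $\Gamma_NZ(G)$, and thus in $\Gamma_N\Gamma_0$.

It follows that $q<\infty$ and $\vartheta(\Gamma_0)\ne0$. Since $\Gamma_0$ also contains a lattice of $Z(N)$, it is a lattice in $\mathfrak a$.

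An element of $\Gamma$ acting trivially on $\mathbb T$ acts on $V$ as a translation by a vector of $\Lambda_V$. So it lies in $\Gamma_N\Gamma_0$. ∎

### 6.2 The Casimir operator

Since $\exp(\zeta Z)$ acts on $L^2_\chi$ as a scalar, $L^2_\chi$ is the Hilbert sum of the subspaces $L^2_c$ on which $\partial_Z=ic$.

**The case $c=0$.** Let $\mathcal E^0$ be the set of numbers $|p|^2$, where $p\in E^*$ satisfies
$$e^{ip(v)}=\chi(\gamma)\quad\text{for all }\gamma\in\Gamma_N\text{ with image }v\in\Lambda.\tag{8}$$
If $\chi(\exp\zeta Z)=-1$, then $L_0^2=0$ and $\mathcal E^0=\emptyset$.

Otherwise, use the coordinates $\exp(v)\exp(sT)$, with $v\in E$ and $0<s<\vartheta_0$. On $L^2_0$, the operator $\Omega$ is the Euclidean Laplacian in $v$. The functions $e^{ip(v)}b(s)$, with $p$ as in (8) and $b\in C_c^\infty(0,\vartheta_0)$, span a dense subspace. So $L^2_0$ is spanned by smooth eigenfunctions of $-\Omega$, with set of eigenvalues $\mathcal E^0$.

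**The case $c\ne0$.** Put $\varepsilon=\operatorname{sgn}c$ and $L_j=\partial_{X_j}-i\varepsilon\partial_{Y_j}$. On $L^2_c$,
$$\partial_{X_j}^2+\partial_{Y_j}^2=(\partial_{X_j}+i\varepsilon\partial_{Y_j})L_j-|c|\lambda_j.$$

By the Stone–von Neumann theorem, an irreducible summand of $L^2_c$ restricts to the Heisenberg group $\exp(V\oplus\mathbb RZ)$ as a multiple of the Fock representation. The multiplicity space is the common kernel of the $L_j$. It is invariant under the abelian group $\mathfrak a$, so by irreducibility it is a line. This line is spanned by a smooth function $f$ with
$$L_jf=0,\qquad f(\gamma xa)=\chi(\gamma)e^{i\nu(a)}f(x)\quad(\gamma\in\Gamma,\ a\in\mathfrak a)\tag{9}$$
for some $\nu\in\mathfrak a^*$ with $\nu(Z)=c$. Necessarily $\nu$ belongs to
$$\Xi=\{\nu\in\mathfrak a^*:e^{i\nu}=\chi\text{ on }\Gamma_0\}.$$
Every solution of (9) satisfies
$$-\Omega f=\Big(g(\nu,\nu)+|c|\sum_j\lambda_j\Big)f.\tag{10}$$

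Let $m(\nu)$ be the dimension of the space of solutions of (9). Then $L^2_c$ is spanned by smooth eigenfunctions of $-\Omega$. The eigenvalues are the numbers in (10) with $\nu(Z)=c$ and $m(\nu)>0$.

To compute $m(\nu)$, let $C$ be a component of the fixed set of $\delta^k$ in $\mathbb T$. Choose $v\in V$ over a point of $C$, and $\gamma_C\in\Gamma_N\delta^k$ fixing $v$. Put $a_C=\exp(-v)\gamma_C\exp(v)\in\mathfrak a$. Let $\operatorname{vol}C$ be the Euclidean volume, equal to $1$ for a point.

**Proposition 4.** *For $\nu\in\Xi$ with $c=\nu(Z)\neq0$,*
$$m(\nu)=\frac1q\sum_{k=0}^{q-1}\ \sum_{C\subset\mathbb T^{\delta^k}}\chi(\gamma_C)\,e^{i\nu(a_C)}\operatorname{vol}(C)\prod_{j=1}^d\kappa_{jk},\tag{11}$$
*where*
$$\kappa_{jk}=\begin{cases}|c|\lambda_j/2\pi&\text{if }k\vartheta_0\lambda_j\in2\pi\mathbb Z,\\ (1-e^{-i\varepsilon k\vartheta_0\lambda_j})^{-1}&\text{otherwise.}\end{cases}$$
*In particular, there is a $c_0>0$ such that $m(\nu)>0$ for all $\nu\in\Xi$ with $|\nu(Z)|>c_0$.*

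*Proof.* Give $V$ the complex coordinates $w_j=x_j-i\varepsilon y_j$, where $x_j,y_j$ are the coordinates for the basis $X_j,Y_j$. Suppose that $f(xa)=e^{i\nu(a)}f(x)$ for $a\in\mathfrak a$. On the function $v\mapsto f(\exp v)$, the operator $L_j$ acts as $2\partial_{\bar w_j}+\frac12|c|\lambda_jw_j$. So the equations $L_jf=0$ say that
$$f(\exp v)=F(w)\exp\Big(-\frac{|c|}4\sum_j\lambda_j|w_j|^2\Big)$$
with $F$ holomorphic.

Impose (9) only for $\gamma\in\Gamma_0\Gamma_N$. The solutions are then the holomorphic sections of a line bundle $\mathcal L$ on $\mathbb T$. This bundle is well defined because $\nu\in\Xi$. From the Gaussian weight, its Chern form is
$$\sum_j\frac{|c|\lambda_j}{2\pi}\cdot\frac i2\,dw_j\wedge d\bar w_j.$$
This form is positive, and the canonical bundle of $\mathbb T$ is trivial. By Kodaira vanishing, $\mathcal L$ has no higher cohomology.

The operator $(\Theta f)(x)=\chi(\delta)f(\delta x)$ acts on $H^0(\mathbb T,\mathcal L)$ with $\Theta^q=1$. Its fixed vectors are the solutions of (9). Hence $m(\nu)=\frac1q\sum_k\operatorname{tr}\Theta^k$.

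We apply the holomorphic Lefschetz formula [AS, §4]. Each component $C$ is a translate of a complex subtorus. Its tangent bundle and the eigenbundles of its conormal bundle are trivial. The formula therefore reads
$$\operatorname{tr}\Theta^k=\sum_C\frac{u_C\int_Ce^{c_1(\mathcal L)}}{\det(1-\mathsf N_C)},$$
where $u_C$ is the scalar by which $\Theta^k$ acts on $\mathcal L|_C$, and $\mathsf N_C$ is pull-back by $\delta^k$ on the conormal space.

Since $\gamma_C\exp(v)=\exp(v)a_C$, we have $u_C=\chi(\gamma_C)e^{i\nu(a_C)}$. Pull-back by $\delta^k$ multiplies $dw_j$ by $e^{-i\varepsilon k\vartheta_0\lambda_j}$. Finally, $\int_Ce^{c_1(\mathcal L)}$ is $\operatorname{vol}C$ times the product of the numbers $|c|\lambda_j/2\pi$ over the directions tangent to $C$. This proves (11).

The term $k=0$ is a positive constant times $|c|^d$. Since the action is effective, all other terms are $O(|c|^{d-1})$, uniformly in $\nu$. ∎

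### 6.3 The point spectrum and the residual spectrum

Define
$$\mathcal E_t=\mathcal E^0\cup\Big\{g(\nu,\nu)+|\nu(Z)|\sum_{j=1}^d\big(1+(3t-1)s_j\big)\lambda_j\Big\},\tag{12}$$
where $s_j\in\{\pm1\}$, and $\nu$ runs over the elements of $\Xi$ with $\nu(Z)\ne0$ and $m(\nu)>0$.

In the present Lie algebra, $\mathrm{Scal}=0$ and
$$\sigma(Z)=0,\quad\sigma(v)=\tfrac12Av\cdot Z\ \ (v\in E),\quad\sigma(T)=\tfrac12\sum_j\lambda_jX_jY_j,\quad\Phi=2\sigma(T)Z.$$
By (6), on $L^2_c\otimes\Delta$ we have
$$(D^t)^2=P_c+\mathcal R,\qquad P_c=-\Omega+(2-6t)\,ic\,\sigma(T).$$
Here $\mathcal R$ takes values in $Z\cdot\Delta=\ker(Z\cdot)$, and it kills spinors with values in this space. The operator $P_c$ commutes with $Z\cdot$.

The matrix $\sigma(T)$ is diagonalisable with eigenvalues $\frac i2\sum\pm\lambda_j$. All choices of signs occur on $Z\cdot\Delta$, because $X_j\cdot$ preserves this space and changes only the $j$-th sign. By §6.2, $\mathcal E_t$ is therefore the set of all eigenvalues of the operators $P_c$.

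*Every eigenvalue has its square in $\mathcal E_t$.* Let $\psi\ne0$ be an $L^2$-spinor with $D^t\psi=z\psi$ in the sense of distributions. After projecting, we may assume $\psi\in L^2_c\otimes\Delta$. If $Z\cdot\psi=0$, then $P_c\psi=z^2\psi$. Otherwise $Z\cdot\psi$ is an eigenvector of $P_c$ with eigenvalue $z^2$. So $z^2\in\mathcal E_t$.

*Every $z$ with $z^2\in\mathcal E_t$ is an eigenvalue.* Choose a smooth eigenfunction $f\in L^2_c$ of $\Omega$ and $0\neq u\in Z\cdot\Delta$ such that $\psi=f\otimes u$ satisfies $P_c\psi=z^2\psi$. Then $(D^t-z)(D^t+z)\psi=0$. This settles the case $z=0$.

Suppose that $z\ne0$ is not an eigenvalue. Then $(D^t+z)\psi=0$. With an orthonormal basis $(v_i)$ of $E$, this reads
$$-zf\otimes u=icf\otimes T\cdot u+\sum_i\partial_{v_i}f\otimes v_i\cdot u.$$
Multiplying by $Z$ gives $-2icf\otimes u=0$, so $c=0$. But for $c=0$, every $u\in Z\cdot\Delta$ is admissible, so the equation holds for all such $u$. Each $v_i\cdot$ is traceless on $Z\cdot\Delta$, since it anticommutes with another invertible $v_j\cdot$. Taking the trace gives $zf=0$, a contradiction.

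*There is no residual spectrum.* Suppose that $D^t-z$ does not have dense range. Then some $L^2$-spinor $\varphi\ne0$ satisfies $\int\langle(D^t-z)\psi,\varphi\rangle=0$ for all smooth $\psi$. Since $D^t$ is formally skew for $\langle\cdot,\cdot\rangle$, we get $D^t\varphi=-\bar z\varphi$ in the sense of distributions. So $\bar z^2\in\mathcal E_t\subset\mathbb R$. Hence $z^2\in\mathcal E_t$, and $z$ is an eigenvalue.

### 6.4 Discreteness and density

Let $\Gamma_0^*=\{\nu\in\mathfrak a^*:\nu(\Gamma_0)\subset2\pi\mathbb Z\}$ and $\rho=\frac12(\sum_j\lambda_j)\,\vartheta|_{\mathfrak a}$. The description of $Z(G)$ shows that $2\rho\in\Gamma_0^*$. So $\Xi'=\Xi+\rho=\Xi-\rho$ is a coset of $\Gamma_0^*$ in $\frac12\Gamma_0^*$.

The eigenvalue in (10) equals $g(\nu+\varepsilon\rho,\nu+\varepsilon\rho)$, and $\rho(Z)=0$. By Proposition 4,
$$\{g(\eta,\eta):\eta\in\Xi',\ |\eta(Z)|>c_0\}\ \subset\ \mathcal E_{1/3}\ \subset\ \mathcal E^0\cup\{g(\eta,\eta):\eta\in\Xi'\}.\tag{13}$$
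The form $g$ is a multiple of a rational form on $\Gamma_0$ if and only if the dual form is one on $\Gamma_0^*$.

**The rational case.** The values of $g$ on $\frac12\Gamma_0^*$ lie in a cyclic subgroup of $\mathbb R$, and $\mathcal E^0$ has no accumulation point. By (13), neither has $\mathcal E_{1/3}$.

**The irrational case with $\dim\mathfrak a=2$.** The lattice $\Gamma_0$ has a basis $\zeta Z,\ \theta\zeta Z+\vartheta_1T$, and irrationality means $\theta\notin\mathbb Q$. If $\eta$ takes the values $2\pi k$ and $2\pi l$ on this basis, then
$$g(\eta,\eta)=\frac{8\pi^2}{\zeta\vartheta_1}\,k(l-\theta k).\tag{14}$$
Here $(k,l)$ runs over a coset of $\mathbb Z^2$ in $\frac12\mathbb Z^2$.

We extend the approximation argument of [KK, §6.4]. For irrational $\theta$ and real $b$, there are infinitely many integers $j>0$ with $\operatorname{dist}(j\theta-b,\mathbb Z)<3/j$ [HW, Theorem 440]. So (14) stays bounded along a sequence with $k\to\infty$. The values $kl-\theta k^2$ are distinct for distinct $k>0$, because $\theta$ is irrational. By (13), $\mathcal E_{1/3}$ has an accumulation point.

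**The irrational case with $\dim\mathfrak a\ge3$.** Choose $\eta_0\in\Xi'$ with $\eta_0(Z)>c_0$. For a large integer $K$, every $\eta\in\eta_0+K\Gamma_0^*$ has $|\eta(Z)|>c_0$.

We use the inhomogeneous form of Margulis's theorem on the Oppenheim conjecture [MM, Theorem 1.4]. It implies that a non-degenerate indefinite quadratic form in at least three variables, not proportional to a rational form, takes a dense set of values on every translate of the integer lattice. By (13), $\mathcal E_{1/3}$ is dense in $\mathbb R$. Its square roots are therefore dense in $\mathbb R\cup i\mathbb R$. ∎

**Comparison with [KK].** For their basic lattice $L_r(\kappa,\mu,\nu)$ with spin structure $(\varepsilon_1,\dots,\varepsilon_4)$, we have $q=1$, $\theta=0$, $\zeta=1/r$ and $\vartheta_1=2\pi\kappa$. Formula (11) gives $m(\nu)=|c|/2\pi$. Formula (14) gives the values $4\pi rkl/\kappa$, with $0\ne k\in\frac{\varepsilon_3}2+\mathbb Z$ and $l\in\frac{\varepsilon_4+\kappa}2+\mathbb Z$. Together with $\mathcal E^0$, this is exactly their table of eigenvalues.
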